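\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\l{\mathfrak l}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\s{\mathfrak s}
\def\A{\mathcal A}\def\D{\mathcal D}\def\W{\mathcal W}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Weight modules over superalgebras of vector fields]{Simple weight modules over Lie superalgebras of polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple weight modules with finite weight multiplicities over the graded simple Lie superalgebras of polynomial vector fields in Kac's list, extended by their diagonal derivations. These are eight infinite series and the five exceptional superalgebras. Apart from characters, the modules correspond bijectively to explicit pairs $(P,V)$, where $P$ is a module over a Weyl superalgebra and $V$ is a module over the component of degree zero. We also prove that, modulo trivial constituents, the submodule structure of the tensor module $T(P,V)$ is the same for all simple $P$.
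\end{abstract}
\maketitle

\section{Introduction}

Cartan's four series of simple Lie algebras of vector fields have a much richer super analogue. Kac's list \cite{K} contains eight series and five exceptional Lie superalgebras of polynomial vector fields,
\begin{equation}\label{list}
\begin{gathered}
W(m|n),\quad S(m|n),\quad H(m|n),\quad K(m|n),\\
HO(m|m),\quad SHO(m|m),\quad KO(m|m+1),\quad SKO(m|m+1;\beta),\\
E(1|6),\quad E(3|6),\quad E(3|8),\quad E(4|4),\quad E(5|10),
\end{gathered}
\end{equation}
and two further series of filtered deformations; see also \cite{LS}. Each superalgebra in \eqref{list} has a principal $\Z$-grading. Its representations have mostly been studied through generalized Verma modules, following Rudakov \cite{R}. For the exceptional cases see, for example, \cite{KR,CCK,CCK2}.

Verma modules and their duals belong to the larger family of \emph{tensor modules} $T(P,V)$, which goes back to Shen and Larsson \cite{Sh,La}. Here $P$ is a module over the algebra $\D$ of polynomial differential operators, and $V$ is a module over the component of degree zero. Simplicity criteria for tensor modules have been found one algebra at a time, as in \cite{LLZ,HL2}.

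The basic question about weight modules is whether tensor modules account for all the simple ones with finite weight multiplicities. For the Lie algebra $\W_1$ of vector fields on the line, Mathieu \cite{M1} showed that they do. For $\W_m$, Xue and L\"u \cite{XL} treated bounded modules, and Grantcharov and Serganova \cite{GS} solved the whole problem using the parabolic induction theorem of \cite{PS}. Their result was extended to $W(m|n)$ by Cai, L\"u and Xue \cite{CLX}. Hu and L\"u \cite{HL1} settled the case of vector fields of constant divergence on the plane. Related results on tori and supercircles are in \cite{BF,MMZ}. We know of no published classification for the remaining superalgebras in \eqref{list}.

In this paper we solve the problem for all of \eqref{list} at once. Let $\l$ be one of these superalgebras and let $\g=\l+\h$, where $\h$ is its standard torus of derivations. Theorem \ref{main} says that a simple weight $\g$-module with finite weight multiplicities is either a character or the unique simple submodule $L(P,V)$ of a tensor module. The pair $(P,V)$ is uniquely determined, and the pairs that occur are described by a condition on roots. The embedding into a tensor module holds much more generally (Theorem \ref{general}). Essentially, all that it requires is that the even translations lie in a Lie algebra of Cartan type inside $\g$. Our second result, Theorem \ref{lattice}, concerns arbitrary simple $\D$-modules $P$. It shows that the submodules of $T(P,V)$ do not depend on $P$, modulo trivial constituents. Simplicity and composition multiplicities of tensor modules are therefore governed by Verma modules.

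The proof uses no parabolic induction, and the only classification of modules that it needs is Mathieu's theorem for $\W_1$. Suppose first that no even translation acts bijectively on $M$. Then a comparison of degrees shows that $M$ satisfies certain quadratic identities. If some translation does act bijectively, we remove it by twisted localization, without changing these identities. Finally, the identities produce a tensor module that covers $M$. Twisted localization is due to Mathieu \cite{M2}. Quadratic identities of this kind, and the covering construction, were introduced by Billig and Futorny \cite{BF}. The main new steps are Theorem \ref{lattice} and Propositions \ref{twist} and \ref{degree}.

The grading derivation is used throughout, so the two filtered deformations $SHO^\sim$ and $SKO^\sim$ are not covered. The parameter $V$ is a simple weight module over a finite-dimensional Lie superalgebra $\g_0$, and for those we refer to \cite{DMP}. For $E(1|6)$, $E(3|6)$, $E(3|8)$ and $E(5|10)$, $\g_0$ is a reductive Lie algebra, and the modules $V$ are listed in \cite{Fe,M2}.

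Section 2 introduces the superalgebras and their tensor modules. Section 3 determines the multiplicities and submodules of tensor modules and states the main theorems. Section 4 contains what we need about $\W_1$. The quadratic identities are established in Section 5, and Section 6 completes the proof.

\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\C$. Spaces and submodules are $\Z/2\Z$-graded, and isomorphisms are even. The symbol $\pm$ denotes the sign prescribed by the Koszul rule. A \emph{weight module} is a module $M=\bigoplus_{\lambda\in\h^*}M^\lambda$ on which $\h$ is diagonalizable. Its support is $\supp M=\{\lambda\mid M^\lambda\neq0\}$. On modules with finite weight multiplicities, the restricted dual $M_*=\bigoplus_\lambda(M^\lambda)^*$ is an exact duality.

\subsection{The superalgebra $\g$}
Throughout, $\g=\bigoplus_{k\geq-d}\g_k$ is a $\Z$-graded Lie superalgebra. We write $\n=\g_{<0}$ and $\p=\g_{\geq0}$, and we impose three conditions.
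\begin{enumerate}
\item[(C1)] Each $\g_k$ is finite dimensional. The subalgebra $\h\subset(\g_0)_{\bar0}$ is abelian, is diagonalizable on $\g$, and contains an element $E$ acting by $k$ on $\g_k$.
\item[(C2)] There is a subalgebra $\s\subset\g_{\bar0}$ with $\s\cap\n=\n_{\bar0}$, isomorphic to the simple Lie algebra of all, divergence-free, Hamiltonian, or contact polynomial vector fields in standard coordinates $t_1,\dots,t_m$. The elements of $\h$ act on $\s$ as diagonal fields $\sum a_it_i\partial_{t_i}$, and the diagonal fields of $\s$ belong to $\h$. The element $E$ induces a positive multiple of the principal grading of $\s$.
\item[(C3)] The centralizer of $\n_{\bar0}$ in $\g$ is finite dimensional.
\end{enumerate}
\emph{Degree} always means eigenvalue of $E$. Let $\varepsilon_i\in\h^*$ be the weight of $t_i$.

Let $\l$ be the ideal generated by $\s$. Since $\s$ is simple, $[\l,\l]=\l$. The quotient $\g/\l$ is finite dimensional. Indeed, (C3) implies that $\g_*$ is finitely generated over the noetherian ring $U(\n_{\bar0})$, and $(\g/\l)_*$ is a submodule annihilated by $\n_{\bar0}$. A $\g$-module $Z$ is \emph{trivial} if $\l Z=0$, and \emph{perfect} if $\l Z=Z$. For any $Z$, the submodule $\l Z$ is perfect.

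\begin{lemma}\label{lines}
For $i=1,\dots,m$ there is an embedding $f(t)\partial_t\mapsto e^{(i)}(f)$ of $\W_1=\C[t]\partial_t$ into $\s$ with the following properties.
\begin{enumerate}
\item[(a)] $e^{(i)}(t^{k+1})$ has weight $k\varepsilon_i$, and $e^{(i)}(t)\in\h$.
\item[(b)] The elements $y_i=e^{(i)}(1)$ form a basis of $\n_{\bar0}$.
\item[(c)] $e^{(i)}(f)=f(t_i)\eta+f'(t_i)\eta'$ for some polynomial vector fields $\eta,\eta'$ independent of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first series take $f(t_i)\partial_{t_i}$. For the second take $f(t_i)\partial_{t_i}-f'(t_i)t_j\partial_{t_j}$ with $j\neq i$. In the other two cases use Darboux coordinates $p_j,q_j$ and, in the contact case, $z$. Up to constant factors, take the fields with Hamiltonians $p_jf(q_j)$, $q_jf(p_j)$ and $f(z)$.
\end{proof}

\subsection{The algebras $A$, $\D$ and $\A$}
Let $A$ be the graded dual of $U(\g)\otimes_{U(\p)}\C\simeq U(\n)$. It is a polynomial superalgebra $\C[x_1,\dots,x_m,\theta_1,\dots,\theta_n]$ on which $\g$ acts by derivations. We choose the generators to be weight vectors, with $x_i$ of weight $\varepsilon_i$. They have positive degrees and generate an ideal $\m$. A basis of $\n$ is an $A$-basis of $\Der A$. Consider the smash products
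$$\D=A\#U(\n)\ \subset\ \A=A\#U(\g).$$
Then $\D$ is the Weyl superalgebra of differential operators on $A$. An $\A$-module is the same as a module over $\g$ and $A$ satisfying the Leibniz rule. The fundamental theorem on Hopf modules says that, for a $\D$-module $N$ on which $\n$ acts locally nilpotently,
\begin{equation}\label{hopf}
N=A\otimes N^{\n},\qquad N^{\n}\simeq N/\m N .
\end{equation}

For $\W_m$ the next lemma is due to Xue and L\"u \cite{XL}.

\begin{lemma}\label{split}
There is an isomorphism $\A\simeq\D\otimes U(\p)$, identical on $\D$, which maps $\g$ into $A\n\otimes1+A\otimes\p$. It maps $h\in\h$ to $h_\D\otimes1+1\otimes h$, where $h_\D$ is the diagonal vector field by which $h$ acts on $A$.
\end{lemma}
\begin{proof}
Apply \eqref{hopf} to $A\g\subset\A$, with the adjoint action of $\n$. For $\xi\in\g$ we obtain a unique $\n$-invariant $\tilde\xi\in A\g$ congruent to $\xi$ modulo $\m\g$. If $\xi\in\p$, the derivation of $A$ defined by $\tilde\xi$ is $\n$-invariant and vanishes at the origin. It is therefore zero, so $\tilde\xi$ supercommutes with $\D$. For $\xi,\eta\in\p$, the bracket $[\tilde\xi,\tilde\eta]$ is $\n$-invariant and congruent to $[\xi,\eta]$. Hence $\xi\mapsto\tilde\xi$ is a homomorphism on $\p$. By the graded Nakayama lemma, homogeneous bases of $\n$ and $\tilde\p$ together form an $A$-basis of $A\g$. The PBW theorem now gives the isomorphism. Finally, $h-h_\D$ is $\n$-invariant and congruent to $h$, so it equals $\tilde h$.
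\end{proof}

We have $\D=\D_{\bar{\mathrm{ev}}}\otimes\operatorname{End}\Lambda$, where $\D_{\bar{\mathrm{ev}}}$ is the Weyl algebra of $x_1,\dots,x_m$ and $\Lambda=\C[\theta_1,\dots,\theta_n]$. Up to parity change, a simple $\D$-module is $P=P_0\otimes\Lambda$ with $P_0$ simple and purely even. We always normalize $P$ in this way. By Dixmier's version of Schur's lemma, $\operatorname{End}_\D P=\C$.

We call $P$ a \emph{weight $\D$-module} if all $x_i\partial_{x_i}$ are diagonalizable on it. The simple ones are the modules $P_1\otimes\dots\otimes P_m\otimes\Lambda$, where $P_i$ is one of
$$\C[x_i],\qquad \C[x_i^{\pm1}]/\C[x_i],\qquad x_i^{\lambda}\C[x_i^{\pm1}]\quad(\lambda\notin\Z).$$
As in \cite{GS}, we denote the corresponding sets of indices $i$ by $I^+(P)$, $I^-(P)$ and $I^0(P)$.

\subsection{The simple superalgebras}\label{simple}
Let $\l$ be an infinite-dimensional simple superalgebra from \eqref{list}, with its principal grading. We use the realizations in \cite{ChK,CaK}, with polynomial coefficients and split defining forms. For the series, $\h$ consists of all diagonal linear vector fields normalizing $\l$. In the exceptional cases, $\h$ is spanned by the grading derivation and a Cartan subalgebra of $(\l_0)_{\bar0}$. Put $\g=\l+\h\subset\Der\l$. We say that such a $\g$ is \emph{of simple type}. In this case $\n\subset\l$, and $\g_{-1}$ is a nontrivial simple $\l_0$-module that generates $\n$.

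Condition (C1) is clear. For (C2), take the following subalgebra $\s$.
\begin{itemize}
\item For $W(m|n)$, and for $S(m|n)$ with $m\geq2$: the fields of $\l$ that involve only the even variables.
\item For $S(1|n)$: the fields $f(t)\partial_t+\frac1nf'(t)\sum\theta_j\partial_{\theta_j}$.
\item For $H(m|n)$ and $K(m|n)$: the fields whose Hamiltonians involve only the even variables.
\item For $HO$, $SHO$, $KO$ and $SKO$: the fields with Hamiltonians $\sum_{i=1}^m f_i(t)\theta_i$, where $\sum\partial f_i/\partial t_i=0$. (We may assume $m\geq2$, since $KO(1|2)\simeq W(1|1)$.)
\item For $E(1|6)$: the subalgebra $\W_1$ of the even part $\W_1\ltimes\mathfrak{so}(6)[t]$.
\item For $E(3|6)$, $E(3|8)$, $E(4|4)$ and $E(5|10)$: the divergence-free fields in $3$, $3$, $4$ and $5$ variables in the even part. For $E(3|8)$, the bracket of two fields has an extra term proportional to $d(\operatorname{div}\xi)\wedge d(\operatorname{div}\eta)$, which vanishes here.
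\end{itemize}
Every nonzero ideal of $\g$ contains $\l$. So $\l$ is the ideal generated by $\s$, and $\g$ embeds in $\Der A$. By \eqref{hopf}, the centralizer of $\n_{\bar0}$ in $\Der A$ is $A^{\n_{\bar0}}\otimes(\Der A)^\n$. This space is finite dimensional, which proves (C3).

Conditions (C1)--(C3) also hold for many non-simple superalgebras. An example is $\s\ltimes(\mathfrak k\otimes\C[t_1,\dots,t_m])$, with $E$ adjoined if necessary, where $\mathfrak k$ is any finite-dimensional Lie superalgebra. This includes the Levi subalgebras studied in \cite{GS}.

\subsection{Tensor modules}
For a $\D$-module $P$ and a $\p$-module $V$, Lemma \ref{split} makes
$$T(P,V)=P\otimes V$$
an $\A$-module, and hence a $\g$-module. A $\g_0$-module is regarded as a $\p$-module on which $\g_{>0}$ acts by zero. The module $T(A,V)$ is the graded coinduced module. If $V$ is a simple weight $\g_0$-module with finite multiplicities, then $T(A,V)_*$ is the generalized Verma module $U(\g)\otimes_{U(\p)}V_*$.

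\begin{lemma}\label{simpleA}
A simple $\A$-module $Z$ which is a weight module with finite multiplicities is isomorphic to $T(P,V)$, for a simple weight $\D$-module $P$ and a simple weight $\g_0$-module $V$.
\end{lemma}
\begin{proof}
The commuting operators $x_i\partial_{x_i}$ and $\theta_j\partial_{\theta_j}$ preserve the weight spaces of $Z$, so they have a common eigenvector. It generates a weight $\D$-module of finite length. Thus $Z$ contains a simple weight $\D$-module $P$. By Lemma \ref{split} and simplicity, $Z=P\otimes V$, where $V=\Hom_\D(P,Z)$ is a simple weight $\p$-module. For each $a\in\C$, the vectors of $V$ of degrees in $a+\Z_{\geq0}$ span a submodule. Hence $V$ has only one degree, and $\g_{>0}V=0$.
\end{proof}

\begin{lemma}\label{F}
There are a finite-dimensional weight $\p$-module $V_0$ and a surjective homomorphism of $\g$-modules $\pi:F=T(A,V_0)\to\l$.
\end{lemma}
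\begin{proof}
Let $A_0=\C[t_1,\dots,t_m]$, which is the graded dual of $U(\n_{\bar0})$. There is a nonzero homogeneous $\n_{\bar0}$-homomorphism $A_0\to\s$. According to the series, it sends $f$ to $f\partial_{t_1}$, to $\frac{\partial f}{\partial t_2}\partial_{t_1}-\frac{\partial f}{\partial t_1}\partial_{t_2}$, or to the field with Hamiltonian $f$. Since $\n$ is nilpotent, $U(\n)$ is a Frobenius extension of $U(\n_{\bar0})$ \cite[Theorem 2.2]{BeF}. So $U(\n)\otimes_{U(\n_{\bar0})}A_0$ is isomorphic to the coinduced module $A$, up to shifts of degree and parity. We obtain a homogeneous $\n$-homomorphism $\psi:A\to\l$ whose image meets $\s$ nontrivially.

The space $\Hom_\C(A,\l)$ is an $\A$-module, with the usual action of $\g$ and with $A$ acting by precomposition. Evaluation at $1$ is a $\g$-homomorphism to $\l$. Let $H_k$ be the space of $\n$-homomorphisms $A\to\l$ of degree $k$. Then $\bigoplus H_k$ is stable under $\tilde\p$. By (C3), $\g^\n\subset\g_{<k_0}$ for some $k_0$. The image of a nonzero element of $H_k$ contains a nonzero $\n$-invariant vector. Hence such an element is determined by its components with values in $\g_{<k_0}$. Thus $H_k$ is finite dimensional, and it is zero for $k\geq k_0$.

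Put $V_0=\bigoplus_{k\geq\deg\psi}H_k$, and let $\pi$ be the composition $T(A,V_0)\to\Hom_\C(A,\l)\to\l$. Its image is an ideal of $\g$ containing $\psi(A)$. It therefore contains $\s$, and equals $\l$.
\end{proof}

We fix $F$ and $\pi$. For a $\g$-module $M$, the space $F\otimes M$ is an $\A$-module, with $A$ acting on $F$ and $\g$ acting diagonally. The map
$$\mu:F\otimes M\to M,\qquad \mu(f\otimes v)=\pi(f)v,$$
is a $\g$-homomorphism with image $\l M$. The subspace $K=\{w\mid\mu(Aw)=0\}$ is the largest $\A$-submodule contained in $\ker\mu$. Following \cite{BF}, we call $\widehat M=(F\otimes M)/K$ the \emph{cover} of $M$.

Let $I\subset A\otimes A$ be the kernel of multiplication. This ideal is $\g$-stable, and $I^r$ lies in degrees at least $r$.

\subsection{Twisted localization}
Let $y=y_i$. Since $y$ has negative degree, $\ad y$ is locally nilpotent on $U(\g)$. Hence $y$ acts either injectively or locally nilpotently on any simple module, and the Ore localization $U(\g)[y^{-1}]$ exists. By \cite[\S4]{M2}, the formula
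$$\phi_c(u)=\sum_{k\geq0}\binom ck(\ad y)^k(u)\,y^{-k},\qquad c\in\C,$$
defines a one-parameter group of automorphisms of $U(\g)[y^{-1}]$. If $y$ is bijective on a weight module $M$, we write $M^c$ for the twist of $M$ by $\phi_c$. This is a weight module with the same multiplicities as $M$ and with support $\supp M+c\varepsilon_i$.

\section{Tensor modules with finite weight multiplicities}

\subsection{Weight tensor modules}
For a simple weight $\D$-module $P$, put
$$C(P)=\{k\in\Z^m\mid k_i\geq0\text{ for }i\in I^+(P),\ k_i\leq0\text{ for }i\in I^-(P)\}.$$
For a simple weight $\g_0$-module $V$, consider the even root vectors of $\g_0$ that act injectively on $V$. Let $\Gamma(V)$ be the monoid generated by their roots.

\begin{proposition}\label{finite}
The module $T(P,V)$ has finite weight multiplicities if and only if $V$ has finite weight multiplicities and
\begin{equation}\label{cond}
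k\in C(P),\quad \sum_ik_i\varepsilon_i\in-\Gamma(V)\quad\Longrightarrow\quad k=0.
\end{equation}
\end{proposition}
\begin{proof}
The factor $P_1\otimes\dots\otimes P_m$ has a basis indexed by $C(P)$, with weights $\lambda+\sum k_i\varepsilon_i$ for a fixed $\lambda$. Since $\supp V+\Gamma(V)\subset\supp V$, the conditions are necessary.

Conversely, each even root vector of $\g_0$ is injective or locally nilpotent on $V$. Order a weight basis of $\g_0$ with the injective even root vectors on the left and the even vectors of weight zero on the right. The PBW theorem shows that $\supp V$ lies in finitely many translates of $\Gamma(V)$. Suppose that some multiplicity is infinite. Then $\sum k_i\varepsilon_i+\sum d_\alpha\alpha$ takes a single value for infinitely many $k\in C(P)$. Here $d_\alpha\in\Z_{\geq0}$, and $\alpha$ runs over the generators of $\Gamma(V)$. We may assume that all these $k$ lie in one orthant. By Dickson's lemma, two of the solutions satisfy $k\neq k'$, $|k_i|\leq|k_i'|$ and $d_\alpha\leq d_\alpha'$. Then $k'-k$ violates \eqref{cond}.
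\end{proof}

\subsection{Submodules of tensor modules}
In this subsection and the next, $P$ and $V$ need not be weight modules.

\begin{theorem}\label{lattice}
Let $V$ be a $\g_0$-module. As $P$ runs over the simple $\D$-modules, the partially ordered sets of perfect submodules of $T(P,V)$ are canonically isomorphic. These isomorphisms are compatible with the inclusions of direct summands of $V$.
\end{theorem}
\begin{proof}
\emph{Step 1.} Let $\rho:\A\to\D\otimes U(\g_0)$ be the projection. The map $f\otimes b\mapsto\rho(\pi(f))b$ on $F\otimes A$ is equivariant for the adjoint action of $\g$. Its values lie in $(A+A\n)\otimes U(\g_0)$. On this space $\n$ acts locally nilpotently, and by \eqref{hopf} its invariants have degrees at most $0$. For large $r$, the image of $I^r(F\otimes A)$ is $\n$-stable and lies in positive degrees. So this image is zero. Fix such an $r$. For every $\D$-module $P$, the map $\mu:F\otimes T(P,V)\to T(P,V)$ then factors through the $\A$-module
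$$Q(P)=\big(F\otimes T(P,V)\big)\big/I^r\big(F\otimes T(P,V)\big)=Q(\D)\otimes_\D P .$$

\emph{Step 2.} The powers of $I$ give a finite filtration of the $\D$-bimodule $Q(\D)$, with factors
$$(I^k/I^{k+1})\otimes_AF\otimes_AT(\D,V).$$
Apply \eqref{hopf} to $(I^k/I^{k+1})\otimes_AF$. We see that each factor is a direct sum of copies of the bimodule $\D$, up to parity. All superderivations of a Weyl superalgebra are inner, so the filtration splits. Thus $Q(\D)=\D\otimes V'$, where $V'$ is the centralizer of $\D$ in $Q(\D)$. It is a $\p$-module through $\tilde\p$. Consequently $Q(P)=T(P,V')$, with $V'$ independent of $P$.

\emph{Step 3.} For a $\p$-submodule $U\subset V'$, let $\tau_P(U)=\mu(T(P,U))$. This is a $\g$-submodule of $T(P,V)$. Now let $P$ be simple, and let $Z\subset T(P,V)$ be a $\g$-submodule. The image of $F\otimes Z$ in $Q(P)$ is an $\A$-submodule. So it equals $T(P,\sigma_P(Z))$ for a unique $\p$-submodule $\sigma_P(Z)\subset V'$. By construction,
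\begin{equation}\label{tausigma}
\tau_P\sigma_P(Z)=\l Z .
\end{equation}

We claim that $\kappa=\sigma_P\tau_P$ does not depend on $P$. The $\g$-submodule $S=\tau_\D(U)$ of $T(\D,V)$ is also a right $\D$-submodule. Hence the image of $F\otimes S$ in $Q(\D)$ is a subbimodule, equal to $\D\otimes U'$ for some $U'\subset V'$. Since $\tau_P(U)$ is the image of $S\otimes_\D P$, the image of $F\otimes\tau_P(U)$ in $Q(P)$ is $P\otimes U'$. Thus $\kappa(U)=U'$, as claimed.

If $Z$ is perfect, then \eqref{tausigma} gives $\tau_P\sigma_P(Z)=Z$, so $\sigma_P(Z)$ is fixed by $\kappa$. If $\kappa(U)=U$, then $\tau_P(U)=\tau_P\sigma_P\tau_P(U)=\l\,\tau_P(U)$ is perfect. So $\sigma_P$ and $\tau_P$ are inverse order isomorphisms between the perfect submodules of $T(P,V)$ and the fixed points of $\kappa$. The whole construction is additive in $V$.
\end{proof}

\subsection{The modules $L(P,V)$}
\begin{proposition}\label{socle}
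Let $\g$ be of simple type. Let $P,P'$ be simple $\D$-modules, and let $V,V'$ be simple $\g_0$-modules on which $\l_0$ acts nontrivially.
\begin{enumerate}
\item[(a)] $T(P,V)$ has a unique simple submodule $L(P,V)$, and it is nontrivial.
\item[(b)] $L(P,V)\simeq L(P',V')$ if and only if $P\simeq P'$ and $V\simeq V'$.
\item[(c)] The multiplicity $[T(P,V):L(P,V')]$ does not depend on $P$.
\item[(d)] If $\n P=P$, then $T(P,V)$ is simple if and only if $T(A,V)$ is simple.
\end{enumerate}
\end{proposition}
The multiplicity in (c) is the supremum of the number of factors isomorphic to $L(P,V')$ in finite filtrations.

\begin{proof}
Every nonzero submodule of $T(A,V)$ meets, and hence contains, the space of $\n$-invariants $1\otimes V$. This space generates a simple nontrivial submodule, which proves (a) for $P=A$. If $P\not\simeq A$, then $P^\n=0$. So in all cases $T(P,V)$ has no nonzero trivial submodule. By Theorem \ref{lattice} it has a least nonzero perfect submodule $L(P,V)$. Every nonzero submodule $Z$ contains $\l Z\neq0$, and hence contains $L(P,V)$. This proves (a). If $\n P=P$, then $T(P,V)$ is perfect, so it is simple exactly when it has two perfect submodules. Since $\n A=A$, (d) follows.

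Let $Z\subset Z'$ be perfect submodules of $T(P,V)$, and let $M=L(P,V')$. Passing to graphs, we see that $\Hom_\g(Z'/Z,M)\neq0$ if and only if $T(P,V\oplus V')$ has a perfect submodule $Y$ such that
$$Z\subset Y\neq Z',\qquad M\not\subset Y,\qquad Y+M=Z'+M .$$
By Theorem \ref{lattice}, this condition is independent of $P$. Now $[T(P,V):M]\geq k$ if and only if there is a chain $Z_1\subset Z_1'\subset\dots\subset Z_k\subset Z_k'$ of perfect submodules with $\Hom_\g(Z_j'/Z_j,M)\neq0$ for all $j$. Indeed, the terms $Z$ of a filtration can be replaced by $\l Z$. This proves (c).

Take $Z=0$ and $Z'=L(P,V)$. We find that $L(P,V)\simeq L(P,V')$ implies $L(A,V)\simeq L(A,V')$. Taking $\n$-invariants gives $V\simeq V'$. It remains to recover $P$ from $N=L(P,V)$. The kernel of $F\otimes N\to Q(P)$ is an $\A$-submodule of $\ker\mu$. Hence the nonzero module $\widehat N$ is a quotient of $T(P,\sigma_P(N))$. As a $\D$-module it is a sum of copies of $P$, up to parity. This proves (b).
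\end{proof}

The elements of $\n$ have divergence zero and span $\Der A$ over $A$. So $\n P=\sum\partial_{x_i}P+\sum\partial_{\theta_j}P$. The hypothesis of (d) therefore holds for all simple weight $\D$-modules except the one with $I^-(P)=\{1,\dots,m\}$.

\subsection{Statement of the main results}
The proofs below rely on Sections 4--6.

\begin{theorem}\label{general}
Let $\g$ satisfy {\rm(C1)--(C3)}, and let $M$ be a simple weight $\g$-module with finite weight multiplicities. Then one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is a module over the finite-dimensional superalgebra $\g/\l$.
\item[(ii)] $M$ embeds in a tensor module $T(P,V)$ with finite weight multiplicities, where $P$ is a simple weight $\D$-module and $V$ is a simple weight $\g_0$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $M$ is nontrivial. By Theorem \ref{identity} and Proposition \ref{cover}, $M_*$ is a quotient of a simple $\A$-module $Z$ with finite weight multiplicities. Then $M$ embeds in $Z_*$. With the transposed action of $A$, this is again a simple $\A$-module, and Lemma \ref{simpleA} applies.
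\end{proof}

\begin{theorem}\label{main}
Let $\l$ be one of the simple Lie superalgebras \eqref{list}, and let $\g=\l+\h$. Up to isomorphism, each simple weight $\g$-module with finite weight multiplicities occurs exactly once in the following list.
\begin{enumerate}
\item[(i)] The one-dimensional modules over $\g/\l$.
\item[(ii)] The modules $L(P,V)$. Here $P$ is a simple weight $\D$-module, $V$ is a simple weight $\g_0$-module with finite weight multiplicities and $\l_0V\neq0$, and \eqref{cond} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{finite} and \ref{socle}, the listed modules are simple, have finite multiplicities, and are pairwise nonisomorphic. Since $\g/\l$ is a quotient of $\h$, the trivial simple weight modules are those in (i). A nontrivial one embeds in some $T(P,V)$ with finite multiplicities, by Theorem \ref{general}. By Lemma \ref{exceptional} we may assume $\l_0V\neq0$. The module is then $L(P,V)$, and \eqref{cond} holds by Proposition \ref{finite}.
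\end{proof}

For $\l=\W_m$ this is the main theorem of \cite{GS}.

\begin{example}
Let $\l=E(5|10)$. Then $\g_0\simeq\mathfrak{gl}(5)$, and $\varepsilon_1,\dots,\varepsilon_5$ are linearly independent. So \eqref{cond} holds for every $P$ when $V$ is finite dimensional. By \cite{CCK}, the Verma module induced from a simple finite-dimensional $\mathfrak{sl}(5)$-module is reducible exactly for the highest weights
$$(a,b,0,0),\qquad(a,0,0,b),\qquad(0,0,a,b).$$
This set is stable under duality. Suppose that $1<\dim V<\infty$ and $\n P=P$. By Proposition \ref{socle}(d), $T(P,V)$ is simple if and only if the highest weight of $V$ lies outside this set.
\end{example}

\section{Bounded modules over $\W_1$}

Write $e(f)=f\partial_t$ and $e_k=e(t^{k+1})$. In this section, a \emph{bounded} $\W_1$-module is one on which $e_0$ is diagonalizable, with bounded multiplicities and with eigenvalues in one coset of $\Z$. Let $\mathcal F_{\lambda,\nu}$ be the space $t^\lambda\C[t^{\pm1}]$, with $e(f)$ acting as $f\partial_t+\nu f'$. Thus
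\begin{equation}\label{density}
e_kt^s=\big(s+\nu(k+1)\big)t^{s+k}.
\end{equation}

\begin{theorem}[{\cite{M1}, \cite[Lemma 3.3]{M2}}]\label{mathieu}
A bounded $\W_1$-module has finite length. Each of its composition factors is a subquotient of some $\mathcal F_{\lambda,\nu}$.
\end{theorem}

\subsection{Locality}
For a polynomial $q=\sum q_{ab}z^aw^b$, put $\Omega(q)=\sum q_{ab}\,e(t^a)e(t^b)$. A $\W_1$-module is \emph{$r$-local} if it is annihilated by $\Omega(q)$ for all $q$ divisible by $(z-w)^r$. The next lemma is a polynomial version of a result of Billig and Futorny \cite[\S3]{BF}.

\begin{lemma}\label{local}
Every bounded $\W_1$-module is $r$-local for some $r$.
\end{lemma}
\begin{proof}
By \eqref{density}, when $a+b$ is fixed, $e(t^a)e(t^b)t^s$ is a polynomial in $b$ of degree at most $2$. Hence $\mathcal F_{\lambda,\nu}$ is $3$-local. By Theorem \ref{mathieu}, it suffices to prove that an extension $N$ of two $r$-local modules, with $r\geq2$, is $4r$-local.

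For $q\in\C[z_1,\dots,z_4]$ and an ordering $ijkl$ of the indices, define an operator $\langle q|ijkl\rangle$ on $N$. It is linear in $q$, and
$$\langle z^a|ijkl\rangle=e(t^{a_i})e(t^{a_j})e(t^{a_k})e(t^{a_l}).$$
Put $z_{ij}=z_i-z_j$. By assumption, $\langle q|1234\rangle=0$ if $z_{12}^rz_{34}^r$ divides $q$. Since $[e(f),e(g)]=e(fg'-f'g)$, adjacent indices $i,j$ may be exchanged whenever $z_{ij}^2$ divides $q$.

Let $q$ be divisible by $p=(z_{12}z_{23}z_{34}z_{14})^r$. Then $\langle q|1324\rangle=0$. Up to sign, $p$ is invariant under $1\leftrightarrow3$ and under $2\leftrightarrow4$. So $\langle q|3124\rangle$, $\langle q|1342\rangle$ and $\langle q|3142\rangle$ vanish as well. The alternating sum of these four operators is
$$\Omega\Big((\partial_{z_3}-\partial_{z_1})(\partial_{z_4}-\partial_{z_2})q\,\big|_{z_3=z_1,\ z_4=z_2}\Big).$$
For $q=p\,z_{13}z_{24}\,q_0(z_1,z_2)$, this is a nonzero multiple of $\Omega(z_{12}^{4r}q_0)$.
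\end{proof}

\begin{lemma}\label{adjoint}
Under each embedding $e^{(i)}$, the $\W_1$-module $\g$ is $r$-local for some $r$.
\end{lemma}
\begin{proof}
View $\s\otimes\s$ as a space of polynomial tensor fields on $\C^m\times\C^m$. Let $N_r$ consist of those that vanish to order at least $r$ on the diagonal. This is an $\s$-submodule lying in degrees at least $r-2d$. Consider the image of $N_r\otimes\g$ under $\eta\otimes\eta'\otimes\xi\mapsto[\eta,[\eta',\xi]]$. It is an $\s$-submodule of $\g$ lying in degrees at least $r-3d$. If it is nonzero, it meets the centralizer of $\n_{\bar0}$ nontrivially. By (C3), it is zero for large $r$. Finally, by Lemma \ref{lines}(c), $\sum q_{ab}\,e^{(i)}(t^a)\otimes e^{(i)}(t^b)$ belongs to $N_r$ whenever $(z-w)^{r+2}$ divides $q$.
\end{proof}

\subsection{Smooth vectors}
A vector $u$ is \emph{smooth} if $e_ku=0$ for all large $k$. The smooth vectors of a $\W_1$-module form a submodule.

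\begin{lemma}\label{smooth}
Let $N$ be a bounded $\W_1$-module.
\begin{enumerate}
\item[(a)] The weights of the smooth vectors of $N$ are bounded above.
\item[(b)] If $N\neq0$ and $y=e_{-1}$ is bijective on $N$, then $N^c$ has a nonzero smooth vector for some $c\in\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{density}, a simple subquotient of $\mathcal F_{\lambda,\nu}$ whose weights are not bounded above contains vectors that are not smooth. So (a) follows from Theorem \ref{mathieu}.

For (b), take a simple submodule $N'\subset N$. It is a subquotient of some $\mathcal F_{\lambda,\nu}$, and $y$ is injective on it. If $\lambda\in\Z$, then $N'$ is a subquotient of $\C[t^{\pm1}]/\C[t]$, and we take $c=0$. Otherwise $N'=\mathcal F_{\lambda,\nu}$. The action on it factors through the Weyl algebra with $\partial_t$ inverted, where $\phi_c(t)=t+c\,\partial_t^{-1}$. For $c=-\lambda-1$, the operator $\phi_c(t)$ annihilates $t^\lambda$. Since $e_k$ acts as $\partial_tt^{k+1}+(\nu-1)(k+1)t^k$, this vector of $N^c$ is annihilated by all $e_k$ with $k\geq1$.
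\end{proof}

\section{Applications of twisted localization}

In this section $M$ is a simple weight $\g$-module with finite weight multiplicities.

\subsection{Removing a bijective translation}
\begin{proposition}\label{twist}
Suppose that $y=y_i$ is bijective on $M$. Then, for some $c\in\C$, the module $M^c$ has a simple submodule $M'$ whose support contains no set of the form $\lambda+\Z\varepsilon_i$.
\end{proposition}
\begin{proof}
Let $\W_1$ act through $e=e^{(i)}$. By a \emph{line} of a weight module $N$ we mean a subspace $\bigoplus_{k\in\Z}N^{\lambda+k\varepsilon_i}$. Since $y$ is bijective, every line of every $M^c$ is a bounded $\W_1$-module. By Lemma \ref{smooth}, we can choose $c$ so that the space $S$ of smooth vectors of $M^c$ is nonzero. Moreover, the weights of $S$ are bounded above on each line.

\emph{Step 1: $\xi yu\in S$ for all $u\in S$ and $\xi\in\g$.} We may assume that $u$ and $\xi$ are weight vectors. By Lemmas \ref{local} and \ref{adjoint}, there is an $r$ such that $\g$ and the lines containing $u$ and $\xi u$ are $r$-local. Write $\xi_a=[e(t^a),\xi]$ and $u_b=e(t^b)u$. Apply $\Omega((z-w)^rz^aw^b)$ to $\xi u$ and expand by the Leibniz rule. The terms in which both factors act on $\xi$, or both act on $u$, sum to zero. We are left with
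$$\sum_{j=0}^r(-1)^j\binom rj\big(\xi_{a+r-j}\,u_{b+j}+\xi_{b+j}\,u_{a+r-j}\big)=0 .$$
Choose $a_0$ such that $u_a=0$ for $a\geq a_0$. For $a\geq a_0$, the identity expresses $\xi_{a+r}u_b$ through the vectors $\xi_{a+r-j}u_{b+j}$ with $1\leq j\leq r$. By descending induction on $b$, for each $b$ we have $\xi_au_b=0$ for all large $a$. Take $b=0$. Since $u_0=yu$ is smooth, it follows that
$$e(t^a)\xi yu=\xi_ayu+\xi e(t^a)yu=0$$
for large $a$.

\emph{Step 2: $M_1=\{u\in S\mid\g u\subset S\}$ is a nonzero $\g$-submodule.} It contains $yS\neq0$ by Step 1. Let $u\in M_1$ and $\xi,\eta\in\g$ be weight vectors. Then $\eta u\in S$, so for large $k$,
$$e_k\xi\eta u=[e_k,\xi]\eta u=[[e_k,\xi],\eta]u\pm\eta[e_k,\xi]u .$$
The vectors $[[e_k,\xi],\eta]u$ and $[e_k,\xi]u$ belong to $S$. Each stays in a fixed line, and its weight tends to infinity with $k$. So both vanish for large $k$. Thus $\xi\eta u\in S$, and $\eta u\in M_1$.

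\emph{Step 3.} The module $M^c$ is simple over $U(\g)[y^{-1}]$. Hence every nonzero $\g$-submodule $N\subset M^c$ satisfies
\begin{equation}\label{union}
M^c=\bigcup_{k\geq0}y^{-k}N .
\end{equation}
In particular, $N$ has nonzero intersection with a fixed nonzero line $\ell$ of $M^c$. Choose a nonzero $N\subset M_1$ such that the $\W_1$-module $N\cap\ell$ has minimal length. Then $N\cap\ell$ generates a simple $\g$-submodule $M'$. Since $M'\subset S$, its support has the required property.
\end{proof}

\subsection{Quadratic identities}
Let $J_r\subset U(\g)$ be the image of $I^r(F\otimes F)$ under the map $f\otimes f'\mapsto\pi(f)\pi(f')$. The subspace $J_r$ is stable under $\ad\g$, so $J_rM$ is a submodule of $M$. The degrees occurring in $J_r$ are at least $r-r_0$, for a constant $r_0$.

\begin{proposition}\label{degree}
If none of $y_1,\dots,y_m$ is bijective on $M$, then $J_rM=0$ for large $r$.
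\end{proposition}
\begin{proof}
If $y_i$ is injective on both $M$ and $M_*$, then it is bijective on $M$. So, after renumbering, $y_1,\dots,y_a$ are locally nilpotent on $M_*$ and $y_{a+1},\dots,y_m$ are locally nilpotent on $M$. Let $Y$ and $Y'$ be the spans of the ordered monomials in these two sets of elements. Let $Y''$ be the finite-dimensional span of the ordered monomials in a homogeneous basis of $\n_{\bar1}$. By the PBW theorem,
$$U(\g)=Y\,Y''\,U(\p)\,Y'.$$

Fix nonzero weight vectors $v\in M$ and $\varphi\in M_*$. The spaces $Y'v$ and $\varphi\circ Y$ are finite dimensional. Therefore the degrees in $N=Y''U(\p)Y'v$ are bounded below, and $\varphi\circ Y$ vanishes on all vectors of sufficiently large degree. Since $J_r$ is stable under $\ad\g$, we have $J_rY\subset YJ_r$. Also $M=YN$. For large $r$ we conclude that
$$\varphi(J_rM)\subset(\varphi\circ Y)(J_rN)=0 .$$
Thus the submodule $J_rM$ is proper, and hence zero.
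\end{proof}

\begin{theorem}\label{identity}
Every simple weight $\g$-module $M$ with finite weight multiplicities is annihilated by $J_r$ for some $r$.
\end{theorem}
\begin{proof}
Let $B(M)$ be the set of $i$ such that $\supp M$ contains a set $\lambda+\Z\varepsilon_i$. We use induction on $|B(M)|$. If no $y_i$ is bijective, we apply Proposition \ref{degree}. This includes the case $B(M)=\emptyset$.

Suppose that $y=y_i$ is bijective, so that $i\in B(M)$. Take $M'\subset M^c$ as in Proposition \ref{twist}. Since $\supp M'\subset\supp M+c\varepsilon_i$, we have $B(M')\subset B(M)\setminus\{i\}$. By induction, $J_rM'=0$ for some $r$. As $J_r$ is stable under $\ad y$,
$$J_r\,y^{-k}\subset\C[y^{-1}]J_r,\qquad\phi_{-c}(J_r)\subset J_r\,\C[y^{-1}].$$
The first inclusion and \eqref{union} give $J_rM^c=0$. Since $M=(M^c)^{-c}$, the second inclusion gives $J_rM=0$.
\end{proof}

\section{Back to tensor modules}

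\subsection{The cover of a simple module}
\begin{proposition}\label{cover}
Let $M$ be a nontrivial simple weight $\g$-module with finite weight multiplicities, and suppose that $J_rM=0$. Then $M$ is a quotient of a simple $\A$-module with finite weight multiplicities.
\end{proposition}
\begin{proof}
If $\sum f_j\otimes f_j'\in I^r(F\otimes F)$ and $v\in M$, then $\sum f_j\otimes\pi(f_j')v$ lies in $K$. Indeed, $I^r(F\otimes F)$ is stable under multiplication by $A$ in the first factor. Apply this to
$$\prod_{i=1}^m(x_i\otimes1-1\otimes x_i)^{\beta_i}\,(f\otimes f'),\qquad|\beta|=r .$$
We find that, modulo $K$, the vector $x^\beta f\otimes\pi(f')v$ is a combination of vectors $x^\gamma f\otimes v_\gamma$ with $\deg x^\gamma<\deg x^\beta$.

Every element of $F$ of sufficiently large degree is a sum of elements $x^\beta f$ with $|\beta|=r$. Moreover, $\pi(F)M=\l M=M$. By induction on the degree, $\widehat M$ is therefore spanned by the image of $F_{\leq k}\otimes M$ for some $k$. Since $F_{\leq k}$ is finite dimensional, $\widehat M$ has finite weight multiplicities.

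By the definition of $K$, every nonzero $\A$-submodule $Z\subset\widehat M$ maps onto $M$. So $Z^\lambda\neq0$ for a fixed $\lambda\in\supp M$. Choose $Z$ with $\dim Z^\lambda$ minimal. Then $Z^\lambda$ generates a simple $\A$-submodule, and this submodule maps onto $M$.
\end{proof}

\subsection{The case of a trivial fiber}
\begin{lemma}\label{exceptional}
Let $\g$ be of simple type, and let $V$ be a simple weight $\g_0$-module with $\l_0V=0$. Then every nontrivial simple submodule of $T(P,V)$ embeds in $T(P,V_1)$, where $V_1=\g_{-1}^*\otimes V$. The module $V_1$ is simple, and $\l_0V_1\neq0$. If $T(P,V)$ has finite weight multiplicities, then so does $T(P,V_1)$.
\end{lemma}
\begin{proof}
The module $V$ is a character of $\g/\l$. The last two assertions follow from this and from \S\ref{simple}. After tensoring with the inverse character, we may assume that $V=\C$ and $T(P,V)=P$.

By \eqref{hopf}, $\Der A\simeq T(A,\g/\p)$. Let $\mathcal V\subset\Der A$ be the submodule $T(A,\g_{\geq-1}/\p)$. It is freely generated over $A$ by the $\n$-invariant vector fields whose values at the origin lie in $\g_{-1}$. The formula $p\mapsto(\eta\mapsto\pm\eta p)$ defines a $\g$-homomorphism
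$$P\longrightarrow\Hom_A(\mathcal V,P)\simeq T(P,\g_{-1}^*).$$
Since $\g_{-1}$ generates $\n$, the fields in $\mathcal V$ and their iterated brackets span $\Der A$ over $A$. Hence the kernel of this map is annihilated by $\Der A$, and is a trivial $\g$-module. The map is therefore injective on every nontrivial simple submodule.
\end{proof}

This completes the proofs of Theorems \ref{general} and \ref{main}.

\end{document}
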